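\documentclass[prd,amsmath,amssymb,nofootinbib,notitlepage]{revtex4-1}
\usepackage{hyperref}

\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\ave}[1]{\left\langle{#1}\right\rangle}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\re}{\mathrm{Re}\,}
\def\x{{\bf x}}

\begin{document}

\title{Inhomogeneous condensates and the fate of the chiral critical point\\
in three-flavor quark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study whether the chiral critical point of the three-flavor Nambu--Jona-Lasinio model survives
when the mean fields are allowed to vary in space. The splitting of critical and Lifshitz point by
the axial anomaly, known so far for massless light quarks, is extended to arbitrary quark masses
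through a closed formula for the gradient coefficient at the critical point. For massless light
quarks its sign is that of the strange scalar susceptibility. For massive light quarks we show that
a Lifshitz point need not mark the end of the inhomogeneous phase: if the six-quark coupling $K$ is
zero or sufficiently small, three-dimensional droplets lower the free energy of the critical state.
The critical point then lies in the interior of the inhomogeneous phase and not at its tip, even for
two flavors. At leading order in $K$ we bound the Ginzburg-Landau functional for condensates of
arbitrary shape. This gives the exact position of the tip in the light-flavor chiral limit and shows
that, for positive susceptibility, the critical point survives below a light-quark mass
$m_*\propto K^5$, whose coefficient we bound from both sides.
\end{abstract}

\maketitle

\section{Introduction}

Whether the phase diagram of QCD contains a critical point (CP) is a central open question about
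strongly interacting matter. At vanishing quark chemical potential $\mu$, chiral symmetry is restored
with increasing temperature $T$ through a crossover~\cite{Aoki}. At large $\mu$, effective
descriptions like the Nambu--Jona-Lasinio (NJL) model give a first-order line which terminates at a
CP~\cite{Asakawa}, provided that the condensates are taken to be homogeneous. We use the name CP both
for this end point and for the tricritical point which replaces it in the chiral limit.

In the same region spatially modulated condensates can be favored~\cite{Nakano,NickelPRL,NickelPRD},
see Ref.~\cite{review} for a review and Refs.~\cite{Fu,Motta,Pawlowski} for functional approaches to
QCD. In the two-flavor NJL model with massless quarks the CP coincides with the Lifshitz point (LP),
where the coefficient of the lowest gradient term vanishes on the second-order phase
boundary~\cite{NickelPRL}. For massive quarks the gradient coefficient vanishes at the CP as well,
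and this ``pseudo-Lifshitz point'' has been identified with the tip of the inhomogeneous
phase~\cite{BC19}, in agreement with calculations for one-dimensional
modulations~\cite{NickelPRD,Abuki}. The higher-dimensional crystals tested in the chiral limit were
found to be disfavored near the CP~\cite{AIS}. For massive quarks Abuki suggested that spherical
defects might form before planar ones, but left this question open~\cite{Abuki}. More recent NJL
studies have concentrated on the regularization dependence of the two-flavor
instability~\cite{Pannullo,daSilva}.

Strange quarks were included at $T=0$ with a chiral-density-wave ansatz in Ref.~\cite{Moreira}. The
work closest to ours is that of Carignano and Buballa~\cite{CB20} (see also Ref.~\cite{BCproc}). For
massless up and down quarks they carried the Ginzburg-Landau (GL) expansion to fourth order and
showed that the axial anomaly separates the CP from the LP. The direction of the splitting was
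determined numerically. For their fitted parameters the CP is covered by the inhomogeneous phase,
while it reappears for small strange-quark mass or very large six-quark coupling.

Here we take up three questions which this analysis leaves open. What fixes the direction of the
splitting? What happens when the light quarks are massive? And does the relative position of CP and
LP really decide whether the CP is present, given that it only reflects infinitesimal modulations?
The answer to the last question turns out to be negative for massive light quarks, which also changes
the accepted picture of the two-flavor model.

We define the model in Sect.~\ref{sec:model}. In Sect.~\ref{sec:GL} we derive the gradient
coefficient at the CP for arbitrary masses and couplings, discuss its sign, and establish the droplet
instability. In Sect.~\ref{sec:phase} we work out the phase structure for a weak anomaly without an
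ansatz for the condensates. Sect.~\ref{sec:concl} summarizes the results and their limitations. All
calculations are analytic.

\section{Model setup}
\label{sec:model}

We use the model of Ref.~\cite{CB20},
\beq
\mathcal{L}=\bar\psi(i\gamma^\mu\partial_\mu-\hat m)\psi
+G\sum_{a=0}^8\left[(\bar\psi\tau_a\psi)^2+(\bar\psi i\gamma_5\tau_a\psi)^2\right]
-K\left[\mathrm{det}_f\,\bar\psi(1+\gamma_5)\psi+\mathrm{det}_f\,\bar\psi(1-\gamma_5)\psi\right],
\eeq
with $\hat m=\mathrm{diag}(m_\ell,m_\ell,m_s)$, $G>0$ and $K\ge0$. We also keep the same set of
space-dependent condensates,
\beq
\phi_\ell(\x)=-\ave{\bar uu}-i\ave{\bar u\,i\gamma^5u}=-\ave{\bar dd}+i\ave{\bar d\,i\gamma^5d},
\qquad \phi_s(\x)=-\ave{\bar ss},
\eeq
but we do not set $m_\ell$ to zero. The light quarks then have a complex and the strange quarks a
real constituent mass,
\beq
M_\ell=m_\ell+(4G+2K\phi_s)\phi_\ell\,,\qquad M_s=m_s+4G\phi_s+2K|\phi_\ell|^2 .
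\label{eq:M}
\eeq
From now on angular brackets denote the average over a periodic volume $V$. The mean-field
thermodynamic potential is
\beq
\Omega=2\,\Omega_q[M_\ell]+\Omega_q[M_s]+\ave{U},\qquad
U=4G|\phi_\ell|^2+2G\phi_s^2+4K|\phi_\ell|^2\phi_s\,.
\label{eq:Omega}
\eeq
The contribution per flavor is $\Omega_q[M]=\frac{N_c}{2V}\mathrm{Tr}\,f(H^2)$, with the Dirac
Hamiltonian $H=\gamma^0(-i\boldsymbol{\gamma}\cdot\nabla+\re M+i\gamma^5\,\mathrm{Im}\,M)$ and
\beq
f(E^2)=-\sum_{j=0}^3C_j\sqrt{E^2+j\Lambda^2}
-T\ln\left(1+e^{-(E-\mu)/T}\right)-T\ln\left(1+e^{-(E+\mu)/T}\right).
\eeq
The coefficients $C_j=\{1,-3,3,-1\}$ implement the Pauli-Villars (PV) scheme of
Refs.~\cite{NickelPRD,CB20}. We always take $T>0$ and $\mu\ge0$. The $j=0$ term and the thermal terms
add up to $-T\ln[2\cosh(E/T)+2\cosh(\mu/T)]$, so that $f$ is analytic for all $E^2\ge0$.

Since $U$ is cubic, $\Omega$ is unbounded at very large condensates. Minimization is therefore
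understood within a bounded range of fields on the branch connected to $K=0$, where the Jacobian
$4G(4G+2K\phi_s)-8K^2|\phi_\ell|^2$ is positive and \Eq{eq:M} can be inverted point by point. We can
then use the masses as independent variables. This has the advantage that all flavor mixing resides
in the local function $U$, which by Eqs.~(\ref{eq:M}) and (\ref{eq:Omega}) obeys
\beq
dU=2\,\re(\phi_\ell^*\,dM_\ell)+\phi_s\,dM_s\,.
\label{eq:dU}
\eeq

We call a point of the phase diagram \emph{covered} if some periodic configuration has a lower
$\Omega$ than all homogeneous ones. This is a strict inequality between continuous functions of $T$,
$\mu$ and the couplings. A covered point is thus always an interior point of the inhomogeneous
region.

\section{Ginzburg-Landau and stability analysis}
\label{sec:GL}

\subsection{GL coefficients}
\label{sec:coeffs}

For a constant real mass $\Omega_q$ reduces to
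\beq
\Omega_0(M)=g(M^2)\,,\qquad g(x)=2N_c\int\frac{d^3p}{(2\pi)^3}\,f(p^2+x)\,.
\eeq
The condensate of free quarks of mass $M$ is $-\Omega_0'(M)$, and we denote their scalar
susceptibility by $\chi(M)=-\Omega_0''(M)$.

A real fluctuation $\eta(\x)$ of the mass changes $\Omega_q$ at second order by
$\frac12\sum_{\bf q}\Pi(q^2)|\eta_{\bf q}|^2$. The static scalar loop is~\cite{BC19,CB20}
\beq
\Pi(q^2)=2g'(M^2)+(q^2+4M^2)\,2N_c\,T\sum_n\int\frac{d^3p}{(2\pi)^3}\,
\frac{1}{d_n({\bf p})\,d_n({\bf p}+{\bf q})}\,,
\eeq
where $d_n({\bf p})={\bf p}^2+M^2-(i\omega_n+\mu)^2$, the $\omega_n$ are fermionic Matsubara
frequencies, and PV subtractions are understood. After combining the denominators and shifting the
loop momentum we get
\beq
\Pi(q^2)=2g'(M^2)+(q^2+4M^2)\int_0^1d\alpha\;g''\big(M^2+\alpha(1-\alpha)q^2\big)
=-\chi+Zq^2+Yq^4+\dots,
\eeq
with
\beq
Z(M)=g''+\frac23M^2g'''\,,\qquad Y(M)=\frac16\,g'''+\frac1{15}M^2g''''\,.
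\label{eq:ZY}
\eeq
Since this holds about every constant background, it fixes the derivative expansion
\beq
\Omega_q[M]=\ave{\Omega_0(M)+\tfrac12Z(M)(\nabla M)^2+\tfrac12Y(M)(\nabla^2M)^2+\dots}.
\label{eq:deriv}
\eeq
The omitted terms have either four gradients distributed over at least three fields, or at least six
gradients.

Differentiation gives $\Omega_0'''=12Mg''+8M^3g'''$ and
$Z'=\frac{10}{3}Mg'''+\frac43M^3g''''$. Hence, for all $M$, $T$ and $\mu$,
\beq
\Omega_0'''(M)=12\,M\,Z(M)\,,\qquad Z'(M)=20\,M\,Y(M)\,.
\label{eq:ids}
\eeq
The first identity is the one from which the coincidence of CP and pseudo-Lifshitz point was obtained
in Ref.~\cite{BC19}. The second will allow us to go one order further.

\subsection{Stability analysis at the critical point}
\label{sec:stab}

Consider a CP of the homogeneous phase diagram for $m_\ell>0$, with real and positive constituent
masses. We write $\chi_f=\chi(M_f)$, $Z_f=Z(M_f)$ and
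\beq
D=1-4G\chi_s\,.
\eeq
Throughout we assume $D>0$, i.e., that the strange sector is stable by itself.

According to \Eq{eq:dU}, the gradient of the homogeneous potential with respect to $(M_\ell,M_s)$ has
the components $2[\Omega_0'(M_\ell)+\phi_\ell]$ and $\Omega_0'(M_s)+\phi_s$. At the CP it vanishes,
the Hessian has a null vector $(1,v)$, and the third derivative along this vector vanishes as well.
Let a dot denote the derivative along the straight line $(M_\ell+\tau,M_s+v\tau)$. The null-vector
condition reads
\beq
\dot\phi_\ell=\chi_\ell\,,\qquad \dot\phi_s=v\chi_s\,,
\label{eq:null}
\eeq
while differentiating \Eq{eq:M} yields
\beq
1=(4G+2K\phi_s)\dot\phi_\ell+2K\phi_\ell\dot\phi_s\,,\qquad
v=4G\dot\phi_s+4K\phi_\ell\dot\phi_\ell\,.
\label{eq:first}
\eeq
The strange admixture of the soft mode is therefore\footnote{The same equations exclude a null vector
$(0,1)$ when $D\neq0$.}
\beq
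v=\frac{4K\phi_\ell\chi_\ell}{D}\,.
\label{eq:v}
\eeq
A second differentiation gives
\beq
0=(4G+2K\phi_s)\ddot\phi_\ell+2K\phi_\ell\ddot\phi_s+4K\dot\phi_\ell\dot\phi_s\,,\qquad
0=4G\ddot\phi_s+4K\phi_\ell\ddot\phi_\ell+4K\dot\phi_\ell^2\,.
\eeq
We multiply these equations by $2\dot\phi_\ell$ and $\dot\phi_s$, respectively, add them, and use
\Eq{eq:first}. This leads to
$\dddot U=2\ddot\phi_\ell+v\ddot\phi_s=-12K\dot\phi_\ell^2\dot\phi_s$. With
Eqs.~(\ref{eq:ids}) and (\ref{eq:null}) the condition $\dddot\Omega=0$ becomes
\beq
2M_\ell Z_\ell+v^3M_sZ_s=K\chi_\ell^2\chi_s\,v\,.
\label{eq:sumrule}
\eeq

At small momentum the Hessian receives the additional term $q^2\,\mathrm{diag}(2Z_\ell,Z_s)$. Its
soft eigenvalue is then $\cZ q^2/(1+v^2)+\cO(q^4)$, where $\cZ=2Z_\ell+v^2Z_s$. Eliminating $Z_\ell$
by \Eq{eq:sumrule}, we find for the gradient coefficient at the CP
\beq
\cZ=\frac{K\chi_\ell^2\chi_s\,v}{M_\ell}+v^2Z_s\left(1-\frac{vM_s}{M_\ell}\right).
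\label{eq:Z}
\eeq
No expansion in $K$ or in the quark masses has been made. The CP is a (pseudo-)Lifshitz point only if
$\cZ=0$. For $\cZ<0$ it is covered, and for $\cZ>0$ it is linearly stable against long-wavelength
modulations.

For $K=0$ we recover $\cZ=0$~\cite{BC19}. In the opposite situation of three degenerate flavors with
a flavor-singlet soft mode we have $v=1$. Then \Eq{eq:first} gives $\chi=1/(4G+4K\phi)$, so that
\beq
\cZ=\frac{K}{64\,M\,(G+K\phi)^3}>0\qquad(m_\ell=m_s,\ K>0)\,.
\label{eq:SU3}
\eeq
Such a CP is never a Lifshitz point, wherever it is located in the $T$-$\mu$ plane.

More generally, for $K,\phi_\ell>0$, \Eq{eq:Z} is positive if both susceptibilities are positive, the
soft mode is mainly light in the sense that $vM_s\le M_\ell$, and $Z_s\ge0$. The last condition is
easy to check. With $\xi=M^2/\Lambda^2$, $E=\sqrt{p^2+M^2}$ and the Fermi functions
$n,\bar n=[e^{(E\mp\mu)/T}+1]^{-1}$, an integration by parts gives
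\beq
g''=-\frac{N_c}{8\pi^2}\sum_jC_j\ln(\xi+j)-\frac{N_c}{4\pi^2}\int_0^\infty\frac{dp}{E}\,(n+\bar n)\,.
\eeq
Substituting $E=M\cosh\theta$ to take the mass derivative in \Eq{eq:ZY}, we obtain
\beq
Z=\frac{N_c}{8\pi^2}\,z(\xi)+\frac{N_c}{4\pi^2}\int_0^\infty\frac{dp}{E}
\left\{n\left[\frac{E(1-n)}{3T}-1\right]+(n\to\bar n)\right\},\qquad
z=-\sum_jC_j\ln(\xi+j)-\frac4w\,,
\label{eq:Zexpl}
\eeq
where $w=(\xi+1)(\xi+2)(\xi+3)$. The derivative
$z'=-\frac{2}{\xi w}\big[3-2\sum_{j=1}^3\frac{\xi}{\xi+j}\big]$ is negative for $\xi\le1$, and
$z(1)=\ln\frac{32}{27}-\frac16>0$. Thus $Z_s>0$ is guaranteed for
$3T(1+e^{(\mu-M_s)/T})\le M_s\le\Lambda$.

\subsection{Direction of the splitting in the chiral limit}
\label{sec:sign}

For small $M_\ell$ it is convenient to eliminate the strange field. The function $U$ depends on
$M_\ell$ only through $X=|M_\ell-m_\ell|^2$, with
\beq
dU=\frac{dX}{4G+2K\phi_s}+\phi_s\,dM_s\,,\qquad
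M_s=m_s+4G\phi_s+\frac{2KX}{(4G+2K\phi_s)^2}\,.
\eeq
Let $\cU(X)$ be the value of $\Omega_0(M_s)+U$ at the solution of the strange gap equation
$\phi_s=-\Omega_0'(M_s)$. Then $\cU'=1/(4G+2K\phi_s)$ and $d\phi_s=\chi_s\,dM_s$. Following
Ref.~\cite{CB20}, we define $\kappa=K/8G^2$ and $\delta=\kappa(M_s-m_s)|_{X=0}$. At $X=0$ we find
$dM_s/dX=\kappa/[(1+\delta)^2D]$ and hence
\beq
\cU(X)=\cU(0)+\frac{X}{4G(1+\delta)}-\epsilon X^2+\cO(\kappa^3X^3)\,,\qquad
\epsilon=\frac{\kappa^2\chi_s}{2(1+\delta)^4D}\,.
\label{eq:eps}
\eeq
Gradients of the induced strange mass first contribute at order $\kappa^2(\nabla X)^2$. For
$m_\ell=0$, writing $M\equiv M_\ell$, the GL density through fourth order is therefore
\beq
\omega_{GL}=a|M|^2+(b-\epsilon)|M|^4+b|\nabla M|^2+\dots,\qquad
a=2g'(0)+\frac1{4G(1+\delta)}\,,\quad b=g''(0)\,.
\label{eq:GL4}
\eeq
The LP is at $a=b=0$ and the CP at $a=0$, $b=\epsilon$. This agrees with \Eq{eq:Z}: in the chiral
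limit $\chi_\ell$ and $\phi_\ell/M_\ell$ both tend to $1/[4G(1+\delta)]$, so that
$\cZ\to2\epsilon$.\footnote{It also agrees with the coefficients of Ref.~\cite{CB20}. On the line
$\alpha_2=0$ these can be rewritten as $\gamma_3=-\kappa\chi_s$, $\beta_2=D/8G$ and
$\alpha_{4,a}=(1+\delta)^2\alpha_{4,b}-\kappa^2\chi_s/2$, which gives
$\alpha_{4,CP}=(1+\delta)^2\alpha_{4,LP}-\kappa^2\chi_s/2D$.}

For any $K\neq0$ the ordering of the two points is thus decided by the sign of $\chi_s$ alone. If
$\chi_s<0$, the gradient term is negative at the CP, which is then covered. If $\chi_s>0$, the quartic
term is negative at the LP. The restored state is not a minimum there, and the LP is not part of the
phase diagram, however small the splitting may be.

The two signs are not equally physical. Before regularization,
\beq
\chi=2N_c\int\frac{d^3p}{(2\pi)^3}\left\{\frac{p^2}{E^3}(1-n-\bar n)
+\frac{M^2}{TE^2}\big[n(1-n)+\bar n(1-\bar n)\big]\right\}
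\eeq
has a positive integrand. This reflects the concavity of a free energy in any parameter which enters
the Hamiltonian linearly. The PV subtractions do not respect this property. They give
\beq
\chi=\frac{N_c\Lambda^2}{4\pi^2}\sum_jC_j(3\xi+j)\ln(\xi+j)
+\frac{N_c}{\pi^2}\int_0^\infty\frac{dp}{E}\,(M^2-p^2)(n+\bar n)\,.
\eeq
By Eqs.~(\ref{eq:ids}) and (\ref{eq:Zexpl}) the sum decreases monotonically for $\xi\le1$. It equals
$0.011$ at $\xi=0.30$ and $-0.005$ at $\xi=0.32$, so that the vacuum part of $\chi$ turns negative at
$M\simeq0.56\,\Lambda$.

This lets us interpret the numerical findings of Ref.~\cite{CB20}. For the parameters used there
($\Lambda=781.2$~MeV, $G\Lambda^2=4.90$, $m_s=236.9$~MeV) the strange gap equation at
$T=\mu=\phi_\ell=0$,
\beq
M_s\Big[1-\frac{N_cG\Lambda^2}{\pi^2}\sum_jC_j(\xi+j)\ln(\xi+j)\Big]=m_s\,,
\eeq
gives $M_s\simeq0.64\,\Lambda$. This is just beyond the zero, in line with the very small splitting
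that was found. The covering of the CP reported for these parameters requires $\chi_s<0$ and is thus
due to the regulators. The reversal seen near $K\Lambda^5\simeq170$, where $G$ was lowered by a
refit, must be the point where $\chi_s$ changes sign.

\subsection{Droplet instability}
\label{sec:drop}

We return to an arbitrary $m_\ell>0$ and ask whether $\cZ\ge0$ is sufficient for the CP to survive. We
begin with $K=0$, where the light sector is the two-flavor NJL model. Consider an ordinary CP, i.e.,
one at which the homogeneous minimum $M_\ell=M_c>0$ has a positive fourth derivative.

Since $U$ is now quadratic, $\Omega_0'''(M_c)=0$ and $\Omega_0''''(M_c)>0$. The identities
(\ref{eq:ids}) then imply
\beq
Z=0\,,\qquad Z'=20M_cY\,,\qquad \Omega_0''''=240M_c^2Y\,,\qquad Y>0\,.
\eeq
We insert $M_\ell=M_c+\eta(\x)$ into \Eq{eq:deriv}. The terms $\eta$, $\eta^2$, $\eta^3$ and
$(\nabla\eta)^2$ are absent from $\Omega$, and the change of $V\Omega$ is
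\beq
\Delta F=Y\int d^3x\,\Big[20M_c^2\eta^4+20M_c\,\eta(\nabla\eta)^2+(\nabla^2\eta)^2\Big]+\dots
\label{eq:F4}
\eeq
The three terms are of the same order if $M_c\eta$ is counted like $\nabla^2$. Their relative weights
do not depend on $T$, $\mu$, $m_\ell$ or the regulator function, and the second one is negative for
$\eta<0$.

We test \Eq{eq:F4} with a spherical droplet of reduced mass,
\beq
\eta=-\frac{t}{M_cR^2}\,u\,,\qquad u=e^{-\x^2/R^2}\,.
\eeq
At fixed $t$, a term with $n$ fields and $2k$ gradients contributes to $\Delta F$ at order
$R^{3-2n-2k}$. The displayed terms are all those with $n+k=4$, and the remainder is $\cO(R^{-7})$.
This expansion is legitimate because at $T>0$ the quark propagators are bounded by $1/\pi T$ and the
loops are smooth functions of the external momenta. With
\beq
\int d^3x\,u^n=\Big(\frac\pi n\Big)^{3/2}R^3,\qquad
\int d^3x\,u^{n-2}(\nabla u)^2=\frac6n\Big(\frac\pi n\Big)^{3/2}R\,,\qquad
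\int d^3x\,(\nabla^2u)^2=\frac{15}{R}\Big(\frac\pi2\Big)^{3/2}
\label{eq:gauss}
\eeq
we obtain
\beq
\Delta F=\frac{\pi^{3/2}\,Y\,t^2}{M_c^2R^5}
\left[\frac52\,t^2-\frac{40}{3\sqrt3}\,t+\frac{15}{2\sqrt2}\right]+\cO(R^{-7})\,.
\label{eq:drop}
\eeq
For $t=3/2$ the bracket equals $\frac{45}{8}-\frac{20}{\sqrt3}+\frac{15}{2\sqrt2}\simeq-0.62$. Every
sufficiently large droplet of this family therefore lowers the free energy, and the critical state is
not even a local minimum.

We now fix such an $R$ and place droplets on a cubic lattice. As the spacing grows, the change of free
energy per cell tends to $\Delta F<0$. A dilute lattice thus has a lower $\Omega$ than the best
homogeneous state. We conclude that \emph{for every $m_\ell>0$ an ordinary CP of the two-flavor model
lies in the interior of the inhomogeneous region}. It still satisfies the defining equations of the
pseudo-Lifshitz point, but it is not the tip of that region.

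The conclusion extends to three flavors. The same trial configuration, with constant $M_s$, remains
favored in a neighborhood in $(T,\mu,K)$, and a nondegenerate CP moves continuously with $K$. Hence
for each $m_\ell>0$ there is a $K_0>0$ such that the CP is covered for all $0\le K<K_0$, \emph{even if
$\cZ>0$}.

The effect cannot be seen with one-dimensional modulations of \Eq{eq:F4}. For $W(z)=2M_c\eta(z)$ the
integral is proportional to $\int dz\,(\frac12W''^2+5WW'^2+\frac52W^4)$, a conserved quantity of the
Korteweg--de Vries equation. For rapidly decreasing $W$ the trace formulas of Ref.~\cite{ZF} express
it as a combination with positive coefficients of $\sum_n|E_n|^{7/2}$ and
$-\int dk\,k^6\ln|\mathcal{T}(k)|$. Here $E_n$ are the bound-state energies and $\mathcal{T}$ is the
transmission amplitude of $-\partial_z^2+W$. Both contributions are nonnegative, which explains why
the tip was found at the CP in Refs.~\cite{NickelPRD,Abuki}.

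\section{Phase structure for a weak anomaly}
\label{sec:phase}

For $\chi_s>0$ we have identified two competing effects: the anomaly stabilizes the CP, while the
light-quark mass exposes it to droplets. Both can be treated together in the limit of small $\kappa$.
We consider the vicinity of the two-flavor tricritical point and count
\beq
M,\ \nabla=\cO(\kappa)\,,\qquad b,\ \epsilon=\cO(\kappa^2)\,,\qquad a=\cO(\kappa^4)\,,\qquad
m_\ell=\cO(\kappa^5)\,.
\eeq
Combining \Eq{eq:eps} with the known sixth-order expansion of the light-quark
loop~\cite{NickelPRL,Abuki} gives
\begin{align}
\omega_{GL}&=\cV(M)+b|\nabla M|^2
+c\Big[3|M|^2|\nabla M|^2+\tfrac12(\nabla|M|^2)^2+\tfrac12|\nabla^2M|^2\Big],
\label{eq:GL6}\\
\cV(M)&=-h\,\re M+a|M|^2+(b-\epsilon)|M|^4+c|M|^6\,,
\end{align}
with $h=m_\ell/[2G(1+\delta)]$ and $c=g'''(0)/3$. For real $M$ the gradient terms can be checked
against \Eq{eq:ZY}. An ordinary tricritical point has $c>0$, which we assume. All terms shown are
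$\cO(\kappa^6)$. The omitted ones, including the strange gradient term $\kappa^2(\nabla X)^2$, are
$\cO(\kappa^8)$. The statements of this section are exact for the functional (\ref{eq:GL6}) and refer
to all periodic complex fields in three dimensions.

\subsection{A lower bound on the free energy}

To exclude inhomogeneous states of arbitrary shape we complete a square, in the spirit of a
Bogomol'nyi bound~\cite{Bogomolny}. Let $r=|M|$ and $\sigma=\re M$. Given a real polynomial
$p(\sigma)=p_3\sigma^3+p_2\sigma^2+p_1\sigma+p_0$, we extend it to complex fields as
\beq
P(M)=(p_3r^2+p_2\sigma+p_1)\,M+p_0\,.
\eeq
An integration by parts gives
$\ave{|\nabla^2M|^2}=\ave{|\nabla^2M-P|^2-|P|^2-2\,\re(\nabla M^*\!\cdot\!\nabla P)}$, where
\beq
\re(\nabla M^*\!\cdot\!\nabla P)=(p_3r^2+p_2\sigma+p_1)|\nabla M|^2
+\tfrac12p_3(\nabla r^2)^2+\tfrac12p_2\nabla\sigma\cdot\nabla r^2\,.
\eeq
We insert this into \Eq{eq:GL6}, drop the square, and use $|\sigma|\le r$,
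$|\nabla\sigma|\le|\nabla M|$ and $|\nabla r^2|\le2r|\nabla M|$. For $p_3\ge1$ the result is
\beq
\ave{\omega_{GL}}\ge\ave{\cV-\frac c2|P|^2+N(r)|\nabla M|^2},\qquad
N(r)=b+c\left[(5-3p_3)r^2-2|p_2|\,r-p_1\right].
\label{eq:bound}
\eeq
Suppose that $p$ can be chosen such that $\frac c2|P|^2\le\cV-\cV_{\min}$ everywhere and $N(r)>0$ for
$r>0$. Then every nonconstant field has a higher free energy than the homogeneous minimum.

If $p_0p_2\ge0$, it is enough to check the first condition for real $M$. Indeed, at fixed $r$ the
potential $\cV$ is linear in $\sigma$, while $|P|^2$ is quadratic with leading coefficient
$p_2^2r^2+2p_0p_2\ge0$. The difference $\cV-\frac c2|P|^2$ is then concave in $\sigma$ and takes its
minimum at $\sigma=\pm r$.

\subsection{Massless light quarks}

For $h=0$ we choose $p=\sqrt2\,\sigma(\sigma^2-y)$ with a constant $y\ge0$, for which
\beq
\cV-\frac c2|P|^2=(a-cy^2)\,r^2+(b-\epsilon+2cy)\,r^4\,,\qquad
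N=b+\sqrt2\,cy+(5-3\sqrt2)\,c\,r^2\,.
\label{eq:chi}
\eeq
Note that $5-3\sqrt2>0$.

We first set $cy=B$, where
\beq
B=\max\left\{0,\ \frac{\epsilon-b}{2},\ -\frac{b}{\sqrt2}\right\}.
\eeq
For $a\ge B^2/c$ all terms in \Eq{eq:chi} are nonnegative, so that the restored state is a global
minimum. For $a<B^2/c$ it is not. Depending on which of the three entries gives $B$, a negative free
energy is reached by a small constant field, by the constant field $|M|^2=(\epsilon-b)/2c$, or by a
plane wave of small amplitude with $q^2=-b/c$. The complete boundary of the restored phase, including
its first-order parts, is therefore
\beq
a=B^2/c\,.
\label{eq:boundary}
\eeq

Next we locate the tip of the inhomogeneous phase. We define
\beq
b_*=\min\{0,\,-(1+\sqrt2)\,\epsilon\}\,,\qquad B_0=\max\{0,\,(\epsilon-b)/2\}\,.
\eeq
Then $B=B_0$ for $b\ge b_*$ and $B>B_0$ for $b<b_*$. Among homogeneous fields $M=0$ is optimal exactly
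when $a\ge B_0^2/c$. For $b<b_*$ the whole interval $B_0^2/c\le a<B^2/c$ is thus covered.

For $b\ge b_*$ no point is covered. If the homogeneous minimum is at $M=0$, this follows from
$B=B_0$. Otherwise we take $y$ to be the value of $|M|^2$ at the minimum. Stationarity gives
$a=-2(b-\epsilon)y-3cy^2$, and $\cV_{\min}=-(b-\epsilon+2cy)y^2\le0$ gives $2cy\ge\epsilon-b$. From
\Eq{eq:chi} we then get, for $r>0$,
\beq
\cV-\cV_{\min}-\frac c2|P|^2=(b-\epsilon+2cy)(r^2-y)^2\ge0\,,\qquad
N>\max\Big\{b,\ b+\frac{\epsilon-b}{\sqrt2}\Big\}\ge0\,,
\eeq
as required.

The tip is hence located at $b=b_*$, $a=b_*^2/2c$. For $\chi_s\le0$ this is the LP. For $\chi_s>0$ we
find the following sequence along the boundary (\ref{eq:boundary}). The second-order line ends at the
CP, $b=\epsilon$. It continues as a true first-order line between homogeneous phases up to the point
\beq
b=-(1+\sqrt2)\,\epsilon\,,\qquad a=\frac{(3+2\sqrt2)\,\epsilon^2}{2c}\,,
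\label{eq:tip}
\eeq
where the inhomogeneous phase begins. The unstable wave number there is nonzero,
$q^2=(1+\sqrt2)\epsilon/c$. Measured in $b$, the tip is $2+\sqrt2\simeq3.4$ times farther from the CP
than the would-be LP. Beyond it the transition to the restored phase is continuous, because
Eqs.~(\ref{eq:bound}) and (\ref{eq:chi}) imply $\ave{r^2}\le(B^2/c-a)/(b-\epsilon+2B)$ for any state
of negative free energy.

\subsection{Massive light quarks}

For $h>0$ the conditions $\cV'=\cV''=\cV'''=0$ place the CP at
\beq
h=16cM_c^5\,,\qquad a=15cM_c^4\,,\qquad b-\epsilon=-5cM_c^2\,.
\eeq
We measure $M$ and $\nabla$ in units of $M_c$, and $\omega_{GL}$ in units of $cM_c^6$. For real fields
$\cV-\cV_{\min}=(\sigma-1)^4(\sigma^2+4\sigma+5)$. The only remaining parameter is
\beq
\rho=\frac{\epsilon}{cM_c^2}\,,
\eeq
which enters through $b=\rho-5$. The excess free energy of any field thus has the form
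$\mathcal{E}[M]+\rho\ave{|\nabla M|^2}$, where $\mathcal{E}$ contains no parameters. Consequently the
CP is covered if and only if $\rho<\rho_c$, with the pure number
\beq
\rho_c=\sup_{M\neq\mathit{const.}}\ \frac{-\mathcal{E}[M]}{\ave{|\nabla M|^2}}\,.
\eeq

A lower bound on $\rho_c$ follows from droplets. For real $M=1+\eta$ we have
\beq
\omega_{GL}-\cV_{\min}=\eta^4(10+6\eta+\eta^2)+(\rho+10\eta+5\eta^2)(\nabla\eta)^2
+\tfrac12(\nabla^2\eta)^2\,,
\eeq
whose leading terms at $\rho=0$ reproduce \Eq{eq:F4}. With $\eta=-Au$ and \Eq{eq:gauss},
\beq
\frac{\Delta F}{\pi^{3/2}R^3A^2}=A^2\Big(\frac54-\frac{6A}{5^{3/2}}+\frac{A^2}{6^{3/2}}\Big)
+\frac1{R^2}\Big(\frac{3\rho}{2^{3/2}}-\frac{20A}{3^{3/2}}+\frac{15A^2}{16}\Big)
+\frac{15}{2^{5/2}R^4}\,.
\eeq
For $A=1/R=3/5$ this is $-0.02333+0.38184\,\rho$, which is negative at $\rho=0.06$. A dilute lattice
of these droplets then shows that $\rho_c>0.06$.

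For an upper bound we use \Eq{eq:bound} with
\beq
p(\sigma)=\frac{(\sigma-1)^2(3\sigma+7)}{\sqrt5}=\frac{3\sigma^3+\sigma^2-11\sigma+7}{\sqrt5}\,,
\eeq
which satisfies $p_3>1$ and $p_0p_2>0$. On the real axis
$\cV-\cV_{\min}-\frac12p^2=\frac1{10}(\sigma-1)^6\ge0$. Moreover,
\beq
N(r)=\rho-5+\frac{11}{\sqrt5}-\frac{2r}{\sqrt5}+\Big(5-\frac9{\sqrt5}\Big)r^2\ \ge\ \rho-\bar\rho\,,
\qquad \bar\rho=\frac{225-95\sqrt5}{44}\,.
\eeq
Altogether we have shown that
\beq
0.06<\rho_c\le\bar\rho\simeq0.286\,.
\label{eq:rhoc}
\eeq

For $\rho>\bar\rho$ a whole neighborhood of the CP is homogeneous, including a piece of the
first-order line. To see this, note that the roots of a polynomial depend continuously on its
coefficients. Near the CP the nonnegative polynomial $\cV-\cV_{\min}$ therefore factorizes as
$(\sigma-\sigma_1)^2[(\sigma-\sigma_2)^2+\zeta^2]\,Q(\sigma)$, with $\sigma_{1,2}$ close to 1, real
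$\zeta$, and $Q$ close to $\sigma^2+4\sigma+5$. We take
$p=\lambda(\sigma-\sigma_1)(\sigma-\sigma_2)(3\sigma+7)/\sqrt5$ with a fixed $\lambda$ slightly below
1. Sufficiently close to the CP we have $2Q\ge\lambda^2(3\sigma+7)^2/5$, while the strict inequalities
$p_3>1$, $p_0p_2>0$ and $N>0$ persist. The bound (\ref{eq:bound}) then applies again.

Finally we express the result through the current quark mass, using $m_\ell=32G(1+\delta)cM_c^5$. For
$\chi_s\le0$ we have $\rho\le0$, and the CP is covered for all $m_\ell>0$ in this regime. For
$\chi_s>0$ it is covered exactly when $m_\ell$ exceeds
\beq
m_*=32\,G(1+\delta)\,c\left[\frac{\kappa^2\chi_s}{2\rho_c\,c\,(1+\delta)^4D}\right]^{5/2}.
\label{eq:mstar}
\eeq
At leading order $m_*\propto K^5$, in accordance with the counting from which we started.
Equivalently, the coupling needed to uncover the CP grows like $m_\ell^{1/5}$, and \Eq{eq:rhoc} fixes
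its coefficient within a factor of $2.2$.

\section{Conclusions}
\label{sec:concl}

We have analyzed under which conditions the chiral CP of the three-flavor NJL model is hidden by an
inhomogeneous phase.

Our first result is \Eq{eq:Z}, which extends the splitting found in Ref.~\cite{CB20} to arbitrary quark
masses. For massless light quarks its direction is given by the sign of the strange scalar
susceptibility. The covering of the CP obtained previously with fitted parameters requires this
susceptibility to be negative, which only the regulators can bring about. With the positive sign
demanded by thermodynamics, it is the LP which is removed from the phase diagram. For a weak anomaly
the inhomogeneous phase then starts on the first-order line, at the point (\ref{eq:tip}).

Our second result is that for massive light quarks the gradient coefficient does not decide the fate
of the CP. Without the anomaly an ordinary CP is unstable against spherical droplets for every
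$m_\ell>0$, and it remains covered for sufficiently small $K$. This confirms near the CP the
possibility raised in Ref.~\cite{Abuki}, and it revises the identification of the pseudo-Lifshitz
point with the tip of the inhomogeneous phase. The competition between droplets and anomaly leads to
the threshold (\ref{eq:mstar}).

The ranges of validity of these statements differ. Equations (\ref{eq:Z}) and (\ref{eq:eps}) hold for
arbitrary $K$, and \Eq{eq:drop} holds for arbitrary $m_\ell>0$. The results of
Sect.~\ref{sec:phase} are of leading order in $K$ and, like any GL analysis, do not include competing
states with large amplitudes or wave numbers. We have not determined the optimal droplet lattice or
the size of the region it occupies, which may be small. For physical values of $m_\ell$ and $K$ a
negative $\cZ$ proves that the CP is covered, whereas a positive one calls for a numerical
minimization with three-dimensional modulations.

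All of this refers to the mean-field approximation, and fluctuations are expected to be important when
the gradient coefficient is small~\cite{PST}. The mechanism is nevertheless relevant for functional
studies of QCD. Away from the chiral limit no symmetry forbids the term $\eta(\nabla\eta)^2$, so that
a CP which passes a stability test based on the two-point function can still lie inside an
inhomogeneous phase.

\end{document}
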